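# SCHLESINGER TRANSFORMATIONS FOR LINEARISABLE SYSTEMS OF ARBITRARY ORDER

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct the Schlesinger transformations of the Gambier system of order $r$, in which a Riccati equation drives a projective system through $r$ integer exponents. The Gambier equation is the case $r=2$. We show that such a system has the Painlevé property exactly when explicit elementary transformations bring it to triangular form, and we determine all the exponents to which it can be transformed. For generic systems we obtain, without any ansatz, the complete list of birational Bäcklund transformations. It contains a new transformation, which exchanges two Riccati equations and exists exactly when the sum of the exponents is 2 modulo $r$. The elementary transformations and the reduction to triangular form are also obtained in the discrete case.

## 1. Introduction

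Schlesinger transformations shift the exponents of a differential system by integers and leave its form unchanged. They are best known for isomonodromic deformations [1], but they also occur among linearisable equations. Ramani, Grammaticos and Lafortune [2] found two of them for the Gambier equation [3], a cascade of two Riccati equations coupled through an integer $n$. The first shifts $n$ by two and goes back to a recursion of Gambier. The second shifts $n$ by one and uses a particular solution. Both have analogues for the Gambier mapping [4], and the first was later used to derive contiguity relations [5].

These results concern second-order systems. In the continuous case they come from an ansatz which leaves the solution of the first Riccati equation untouched, so they do not tell us whether other transformations exist, or whether an odd shift really needs a particular solution. At third order, a Riccati equation driving a projective one was examined in [6], where the integrability conditions were computed for small values of the coupling. We know of no results on Schlesinger transformations beyond second order.

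In this paper we treat all orders and all exponents. We construct the Schlesinger transformations, characterise the Painlevé property by means of them, and find exactly which exponents can be reached. For generic systems we then determine every birational transformation. This last result is new already for the Gambier equation: the parity of $n$ cannot be changed by quadratures, and for even $n$ there is a transformation of a third kind.

Several of our tools are borrowed. The shape of the elementary transformation is that of Jimbo and Miwa [1], although here the role of the spectral parameter is played by the solution of a Riccati equation. Its repeated use is in the spirit of Gambier's recursion and of Uhlenbeck's factorisation of harmonic maps [7]. We also use a case of Rosenbrock's theorem [8], Picard–Vessiot theory [9], an argument on roots in the manner of Demazure [10], and the rank-one factors of the theory of linear difference systems [11,12].

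Section 2 introduces the system and section 3 its Schlesinger transformations. The classification of Bäcklund transformations occupies section 4, and section 5 deals with mappings.

## 2. The Gambier system of arbitrary order

We call *Gambier system of order $r$* the cascade

$$y'=-y^2+c, \tag{2.1a}$$
$$X'=(A+yN)X, \tag{2.1b}$$

where $X$ has $r\ge2$ components and $N=\mathrm{diag}(n_1,\dots,n_r)$ has integer entries, the *exponents*. The unknowns are $y$ and the ratios $x_k=X_k/X_r$. Adding a scalar $\varphi_0(t)+\varphi_1y$, with $\varphi_1$ an integer, to $A+yN$ does not affect the ratios. For $r=2$ we find

$$x'=ax^2+nxy+\sigma+(A_{11}-A_{22})x,\qquad a=-A_{21},\quad \sigma=A_{12},\quad n=n_1-n_2.$$

This is the equation of [2] once the last term is scaled away.

It will matter which functions a transformation may contain. We therefore fix a differential field $K$, with constants $\mathbb C$, which contains $t$, $c$ and the entries of $A$. We put $\zeta=1/y$, so that $\zeta'=1-c\zeta^2$, and write $\mathcal O=K[[\zeta]]$.

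The movable singularities of (2.1b) are the poles $t=s$ of $y$. There $\zeta=t-s+\dots$, so a series in $\zeta$ with coefficients depending on $t$ is the same as a series in $t-s$ with coefficients depending on $s$. The singularity is Fuchsian with integer exponents, so formal solutions converge, and the ratios are single-valued exactly when no logarithm appears. The *Painlevé property* thus means that (2.1b) has a fundamental matrix with entries in $K((\zeta))$.

Consider first a regular system $Y'=BY$, where $B$ has entries in $\mathcal O$. For $Y=\sum Y_k\zeta^k$ it is a recursion $kY_k=-Y_{k-1}'+\dots$. There is exactly one solution for each choice of $Y_0$ over $K$, and

$$Y_k=\frac{(-1)^k}{k!}\,Y_0^{(k)}+\text{terms linear in the lower derivatives of }Y_0. \tag{2.2}$$

In particular the constants of $K((\zeta))$, which cannot have a pole, form a field identified with $K$ by the term of order zero.

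Suppose now that (2.1) has the Painlevé property. A solution $v\zeta^m+\dots$ must have $Nv=mv$. The leading vectors of order $m$ form, with zero, a $K$-subspace of this eigenspace, and the dimensions of these subspaces add up to $r$. Hence there is a fundamental matrix $(1+\Phi_1\zeta+\Phi_2\zeta^2+\dots)\zeta^N$. Substitution gives

$$(1-n_i+n_j)(\Phi_1)_{ij}=A_{ij},\qquad (2-n_i+n_j)(\Phi_2)_{ij}=(A\Phi_1-\Phi_1'+cN)_{ij}.$$

From these we read off the two lowest integrability conditions, the only ones we shall need explicitly:

$$A_{ij}=0\qquad\text{if } n_i-n_j=1, \tag{2.3}$$
$$A_{ij}'+\sum_{k:\ n_k\ne n_i-1}\frac{A_{ik}A_{kj}}{n_i-n_k-1}=0\qquad\text{if } n_i-n_j=2. \tag{2.4}$$

We say that the system is *reduced* if $A_{ij}=0$ whenever $n_i>n_j$. In that case $\zeta^{-N}X$ satisfies the regular system with matrix $\zeta^{-N}A\zeta^N+c\zeta N$. A reduced system therefore always has the Painlevé property, with a fundamental matrix

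$$\zeta^N\Psi,\qquad \Psi\in GL_r(\mathcal O). \tag{2.5}$$

## 3. Schlesinger transformations for the Gambier system

By a *Schlesinger transformation* we mean a change $\tilde X=RX$ leading to another Gambier system with the same $y$, where $R$ is polynomial in $y$ over $K$ and $\det R$ is nonzero and independent of $y$. The condition on $R$ is

$$R'+R(A+yN)=(\tilde A+y\tilde N)R. \tag{3.1}$$

These transformations are invertible, and they preserve the Painlevé property and $\mathrm{tr}\,N$.

Let us look for one that lowers $n_i$ and raises $n_j$ by one unit, where $i\neq j$. We take

$$\tilde X_i=(y+\beta)X_i+\sum_{k\ne i}\rho_kX_k,\qquad \tilde X_j=X_i,\qquad \tilde X_k=X_k+\theta_kX_i\quad(k\ne i,j). \tag{3.2}$$

Thus $R=yE_{ii}+R_0$, where $E_{ii}$ is a matrix unit, and $\det R=-\rho_j$ must not vanish. The $y^2$ terms of (3.1) cancel. The other two orders give

$$\tilde AR_0=cE_{ii}+R_0'+R_0A,\qquad \tilde AE_{ii}=E_{ii}A+R_0N-\tilde NR_0 .$$

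The first equation defines $\tilde A$. The columns of the second, other than the $i$-th, reduce to

$$(n_i-n_k-1)\rho_k=A_{ik}\qquad(k\ne i). \tag{3.3a}$$

For the $i$-th column we use $R_0e_j=\rho_je_i$, which gives $\rho_j\tilde Ae_i=(R_0'+R_0A)e_j$. Row $j$ then repeats (3.3a), and the other rows give

$$(n_j-n_k+1)\rho_j\theta_k=A_{kj}\qquad(k\ne i,j), \tag{3.3b}$$
$$(n_j-n_i+2)\rho_j\beta=\rho_j'-A_{ii}\rho_j+\sum_{k\ne i}\rho_kA_{kj}. \tag{3.3c}$$

The integer factors on the left may vanish. When the system has the Painlevé property, the right-hand side then vanishes too, by (2.3) in the first two equations and by (2.3) and (2.4) in the third. The corresponding coefficient is then free. So for such a system *the elementary transformation (3.2) exists whenever $A_{ij}\neq0$ or $n_i-n_j=1$*.

For $r=2$, $(i,j)=(2,1)$ and $A_{11}=A_{22}$ we find

$$\frac{\tilde X_2}{\tilde X_1}=y+\frac{ax}{n+1}+\frac{a'}{(n+2)a}.$$

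Up to a scaling this is the $\Delta n=2$ transformation of [2].

Suppose that a system with the Painlevé property is not reduced. Then $A_{ij}\ne0$ for some pair with $n_i>n_j$, and $n_i-n_j\ge2$ by (2.3). The transformation (3.2) exists and lowers $\sum n_k^2$ by $2(n_i-n_j-1)$. The process must therefore stop, and we call it a *reduction*. Since reduced systems have the Painlevé property, we have proved:

**Theorem 1.** *A Gambier system has the Painlevé property if and only if a finite sequence of elementary transformations (3.2) brings it to reduced form.*

No genericity is assumed here, and only differentiations and rational operations are used.

Next let $R$ be a Schlesinger transformation between two reduced systems. Their fundamental matrices (2.5) agree up to a constant factor on the right, so $\zeta^{-\tilde N}R\zeta^N\in GL_r(\mathcal O)$. This implies

$$\deg R_{kl}\le n_l-\tilde n_k. \tag{3.4}$$

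A nonzero term of $\det R$ gives a permutation $\pi$ with $\tilde n_k\le n_{\pi(k)}$ for all $k$. As the traces agree, all these are equalities. After reordering, $\tilde N=N$ and $R$ is block triangular. We call such an $R$ a *shear*. In particular the *reduced exponents* $\lambda$ of a system do not depend, up to order, on the reduction chosen.

We can now ask which exponents $\mu$ can be reached. Recall that $\mu$ *majorises* $\lambda$ if their sums agree and, for every $k$, the $k$ largest entries of $\mu$ add up to at least as much as those of $\lambda$. Equivalently, $\lambda$ is obtained from $\mu$, up to order, by repeatedly moving one unit from an entry to a smaller one. A reduction consists of such moves, so $\mu$ must majorise $\lambda$. We show in three steps that this is sufficient.

First, there exist $R_1\in GL_r(\mathbb C[y])$ and $g_1,g_2\in GL_r(\mathbb C[[\zeta]])$ with

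$$R_1\zeta^\lambda g_2=g_1\zeta^\mu. \tag{3.5}$$

This is a case of Rosenbrock's theorem [8], and we recall the argument. It is clear for $\lambda=\mu$. Suppose it holds for some $\lambda$ with $\lambda_i>\lambda_j$, and normalise $R_1$ to be the identity at $y=0$. In $R_1\zeta^\lambda$, add $\zeta$ times row $j$ to row $i$. Columns $j$ and $i$ become

$$\zeta^{\lambda_j+1}(e_i+\dots),\qquad \zeta^{\lambda_i}(\mathrm{const}\cdot e_i+\dots),$$

where the dots are polynomials divisible by $y$. Subtracting a constant multiple of $\zeta^{\lambda_i-\lambda_j-1}$ times column $j$ removes the $\zeta^{\lambda_i}$ term of column $i$. The result is $R_2\zeta^{\lambda-e_i+e_j}$, with $R_2$ polynomial and $\det R_2=\det R_1$. Both operations are invertible over $\mathbb C[[\zeta]]$, so (3.5) follows by induction.

Second, for $\Psi\in GL_r(\mathcal O)$ put $M=\zeta^\lambda\Psi\zeta^{-\mu}$. Call $\Psi$ *admissible* if no nonzero polynomial row $v(y)$ has $vM\in\zeta\mathcal O^r$. Any row with $vM\in\mathcal O^r$ has degree at most $d=\max\lambda-\min\mu$. Admissibility is thus the injectivity of a finite matrix, whose entries are linear in finitely many coefficients of $\Psi$. By (3.5), $g_2$ is admissible, so one maximal minor of this matrix is a nonzero polynomial in these coefficients.

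Now let $\zeta^\lambda\Psi$ be a fundamental matrix of the reduced system. By (2.2) the first coefficients of $\Psi$ are obtained from $\Psi_0,\Psi_0',\Psi_0'',\dots$ by an invertible linear substitution. Our minor, multiplied by $\det\Psi_0$, is therefore a nonzero differential polynomial in $\Psi_0$. Such a polynomial cannot vanish for all matrices $\Psi_0$ over $\mathbb C[t]$. Hence we may choose $\Psi$ admissible.

Third, since $\det M$ is a unit, $\mathcal O^rM^{-1}$ has codimension $rd$ in $\zeta^{-d}\mathcal O^r$. The polynomial rows of degree at most $d$ form a space of dimension $r(d+1)$, so those with $vM\in\mathcal O^r$ form a space of dimension at least $r$. By admissibility, the value of $vM$ at $\zeta=0$ determines $v$. We thus obtain a polynomial matrix $R$ with $RM=1+O(\zeta)$, and $\det R$, being a unit of $\mathcal O$, is independent of $y$.

The transformed system has the fundamental matrix $(1+O(\zeta))\zeta^\mu$. Its coefficient matrix is polynomial in $y$ and equals $y\,\mathrm{diag}(\mu)+O(1)$, so it is a Gambier system. Collecting these results, we have:

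**Theorem 2.** *Let a Gambier system have the Painlevé property and reduced exponents $\lambda$. A Schlesinger transformation to exponents $\mu$ exists if and only if $\mu$ majorises $\lambda$. Every Schlesinger transformation is composed of a reduction, a shear and the inverse of a reduction.*

We turn to the transformations which change $\mathrm{tr}\,N$. Let $y_0$ be a solution of (2.1a). Let $w$ be the vector of ratios, with $w_i=1$, of a solution of (2.1b) for $y=y_0$. With $\rho_k$ given by (3.3a), we put

$$\tilde X_k=X_k-w_kX_i\quad(k\ne i),\qquad \tilde X_i=Z+\sum_{k\ne i}\rho_k\tilde X_k,\qquad Z=(y-y_0)X_i. \tag{3.6}$$

Differentiation gives

$$\tilde X_k'=n_ky\tilde X_k+\sum_{l\ne i}(A_{kl}-w_kA_{il})\tilde X_l+(n_k-n_i)w_kZ,$$
$$Z'=\big((n_i-1)y-y_0+(Aw)_i\big)Z+(y-y_0)\sum_{l\ne i}A_{il}\tilde X_l .$$

By (3.3a) the coefficient of $y$ in $\tilde X_i'$ is $(n_i-1)\tilde X_i$. So (3.6) lowers the single exponent $n_i$ by one. For $r=2$ it gives $\tilde X_2/\tilde X_1=a/(n+1)+(y-y_0)/(x-x_0)$, with $x_0=w_1$, which is the $\Delta n=1$ transformation of [2].

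The appearance of $y_0$ is no accident. Suppose that some $R\in GL_r(K(y))$ relates the ratios of two Gambier systems with the same $y$. Scale it to be polynomial, of degree $d$ say, with coprime entries. The two sides of (3.1) then differ by $\varphi R$ for a scalar $\varphi\in K(y)$. By coprimality $\varphi$ is a polynomial, and by degrees $\varphi=\varphi_0+\varphi_1y$. The leading coefficient $R_d$ satisfies $\varphi_1R_d=R_dN-\tilde NR_d-dR_d$, so $\varphi_1$ is an integer and $\varphi$ can be absorbed in $\tilde A+y\tilde N$.

Now (3.1) shows that $\det R$ divides its own derivative. Every root of $\det R$ must then be a solution of (2.1a). We conclude:

**Lemma.** *If (2.1a) has no solution algebraic over $K$, every such $R$ is, up to a scalar, a Schlesinger transformation.*

## 4. Bäcklund transformations of the generic system

We now drop all assumptions on the form of the transformation. A *Bäcklund transformation* is any birational map $(y,x)\mapsto(\tilde y,\tilde x)$, with coefficients in $K$, which carries one Gambier system into another. Some genericity is needed for a classification. Indeed, if the general solution can be written rationally over $K$, every birational change of the integration constants gives such a map.

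Consider a system with the Painlevé property whose reduced exponents differ by at most one. We may take them to be $p$ ones and $q=r-p$ zeros, where $1\le p\le r$ and $p\equiv\mathrm{tr}\,N\pmod r$. Splitting $X$ accordingly into $U$ and $V$, the reduced system is

$$y'=-y^2+c,\qquad U'=(y+P)U,\qquad V'=SU+QV. \tag{4.1}$$

With $Z=yU$ it becomes linear over $K$:

$$U'=PU+Z,\qquad Z'=cU+PZ,\qquad V'=SU+QV. \tag{4.2}$$

The solutions of (4.1) are those for which the $p\times2$ matrix $W=(U,Z)$ has rank one.

Let $\Gamma$ be the group of maps

$$(W,V)\mapsto(h_1Wg,\ h_2V+m(W)),$$

where $g\in GL_2$, $h_1\in GL_p$, $h_2\in GL_q$ and $m$ is linear. Its commutator subgroup $\Gamma_0$ is obtained by taking the three determinants equal to one. It is connected and equal to its own commutator subgroup. The matrix of (4.2) lies in the Lie algebra of $\Gamma$, so (4.2) has a fundamental matrix $\mathcal F$ with values in $\Gamma$, and its Galois group $G$ is contained in $\Gamma$ [9].

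We call the Gambier system *generic* if it reduces to a system (4.1) with $G\supset\Gamma_0$. By the two properties of $\Gamma_0$ just mentioned, this remains true when quadratures, their exponentials or algebraic functions are adjoined to $K$.

The name is justified because (4.1) is generic when $c,P,Q,S$ are free functions. To see this, take $u_1,u_2$ subject only to $u_1u_2'-u_1'u_2=1$. Take also matrices $h_1,h_2,\psi$ of differential indeterminates, of sizes $p\times p$, $q\times q$, $q\times p$, and put

$$c=u_1''/u_1,\qquad P=h_1'h_1^{-1},\qquad Q=h_2'h_2^{-1},\qquad S=h_2(\psi''-c\psi)h_1^{-1}.$$

A count of differential transcendence degrees shows that these coefficients are differentially independent. The solutions $(U,Z,V)$ of (4.2) are spanned by the columns of

$$\big(u_ih_1,\ u_i'h_1,\ h_2(\psi'u_i-\psi u_i')\big),\quad i=1,2,\qquad\text{and}\qquad(0,\,0,\,h_2).$$

For constant matrices, with $g,k_1,k_2$ unimodular, the substitutions

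$$(u_1,u_2)\to(u_1,u_2)g,\qquad (h_1,h_2,\psi)\to(h_1k_1,\ h_2k_2,\ k_2^{-1}\psi k_1),\qquad \psi\to\psi+m_1u_1+m_2u_2$$

fix the coefficients and induce all of $\Gamma_0$ on the solutions. By Theorem 2 there are then generic systems with any prescribed exponents.

In a generic system (2.1a) has no algebraic solution, and $P_{21}\ne0$ when $p=2$. Otherwise the system for $W$ would be reducible over the algebraic closure of $K$.

Three kinds of transformations preserve the form (4.1). The first are the shears. By (3.4), and the requirement that $\tilde V'$ contain no term in $y$, they are

$$\tilde U=h_1U,\qquad \tilde V=h_2\big(V+(my+Qm-mP-m')U\big), \tag{4.3}$$

with matrices $h_1,h_2,m$ over $K$.

The second is a *homography* of $y$. For $\eta\in K$ we put $\kappa=c-\eta^2-\eta'$, which is not zero, and

$$\tilde y=\frac{\kappa}{y-\eta}-\eta-\frac{\kappa'}{2\kappa},\qquad \tilde U=(y-\eta)U,\qquad \tilde V=V-\kappa^{-1}S\tilde U. \tag{4.4}$$

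To check this, note that $\omega=\kappa/(y-\eta)$ satisfies $\omega'=-\omega^2+(2\eta+\kappa'/\kappa)\omega+\kappa$. Moreover $\tilde U'=(\omega-\eta+P)\tilde U$, and $\omega$ cancels from $\tilde V'$. An affine function of $y$ satisfies an equation of the form (2.1a) only if it equals $y$. Hence $y$ and the functions $\tilde y$ in (4.4) are the only homographic functions of $y$ which satisfy such an equation.

The third exists when $p=2$. The ratio $z=U_1/U_2$ then obeys a Riccati equation in which $y$ does not appear, and we can let it drive the system. With $f=P_{21}$, $B=P_{11}-P_{22}+f'/f$, and $S_1$ the first column of $S$, we define the *exchange*

$$\tilde y=fz-\frac B2,\qquad \tilde U=\begin{pmatrix}U_2\\ yU_2\end{pmatrix},\qquad \tilde V=V-\frac{U_2}{f}S_1. \tag{4.5}$$

Using $U_2'=(y+P_{22}+fz)U_2$, we see that $z$ cancels from $\tilde V'$, and we obtain (4.1) with

$$\tilde c=fP_{12}+\frac{B^2}4-\frac{B'}2,\qquad \tilde P=\begin{pmatrix}0&1\\ c&0\end{pmatrix}+P_{22}+\frac B2 .$$

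All three transformations are invertible linear changes of $(U,Z,V)$ over $K$. They preserve the dimension of the commutator subgroup of $G$, and therefore genericity.

We shall now show that there is nothing else. Let a Bäcklund transformation start from a generic system, which we may take in the form (4.1).

We first determine $\tilde y$. Let $\mathcal E$ be the Picard–Vessiot field of (4.2). Let $\Omega$ be the variety of points $[W:V]$ with $W$ of rank one. It is rational of dimension $r$, and $\Gamma_0$ acts on it transitively. Fix a complex point $\omega_0\in\Omega$, with stabiliser $H$ in $G$. The solution $\mathcal F\omega_0$ generates the fixed field of $H$, whose transcendence degree is $\dim G/H=r$. We may thus identify this field with $K(y,x)$.

The subfield $K(\tilde y)$ is closed under differentiation and has transcendence degree one. By the Galois correspondence it is the fixed field of a group $J\supset H$, and we get an equivariant map of $\Omega$ onto the curve $G/J$. This curve is rational, so $\Gamma_0$ acts on it by homographies.

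If $q>0$, the translations $m$ form an irreducible module of dimension $2pq\ge2$ under $SL_2\times SL_p\times SL_q$. A unipotent group of homographies has dimension at most one, so the translations act trivially. The map therefore factors through the variety $\mathbb P^{p-1}\times\mathbb P^1$ of rank-one matrices.

The only subgroups strictly between $SL_p\times SL_2$ and the stabiliser of a point of this variety are the stabilisers of its two projections. So the map is the projection on $\mathbb P^1$ or, if $p=2$, possibly the one on $\mathbb P^{p-1}$. In other words $K(\tilde y)$ is $K(y)$, or else $p=2$ and it is $K(z)$. After an exchange and a homography, where necessary, we may assume that $\tilde y=y$.

Next we determine $\tilde x=\phi(x)$, where $\phi$ is now a birational map of $\mathbb P^{r-1}$ over $K(y)$. The fibre of $\Omega\to\mathbb P^1$ through $\omega_0$ spans an $r$-dimensional space. Applying $\mathcal F$ to this space gives a fundamental matrix $\mathcal X$ of (2.1b) over $K(y)$.

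The Galois group of $\mathcal E$ over $K(y)$ is the stabiliser of the fibre. It contains $SL_p\times SL_q$, the translations, and a torus of $SL_2$ which rescales $U$ relative to $V$. Its image in $PGL_r$ therefore contains all lower triangular matrices.

Adjoin a fundamental matrix $\tilde{\mathcal X}$ of the second system, without new constants. The map $\phi_0=\tilde{\mathcal X}^{-1}\circ\phi\circ\mathcal X$ expresses one complete set of integration constants in terms of another, so it has complex coefficients. An element of the Galois group over $K(y)$ multiplies $\mathcal X$ and $\tilde{\mathcal X}$ on the right by constant matrices $g$ and $\tilde g$, and it fixes $\phi$ and $\phi_0$. Hence $\phi_0g\phi_0^{-1}=\tilde g$. Thus $\phi_0$ conjugates the lower triangular group into $PGL_r$.

This forces $\phi_0$ to be linear. The image of the diagonal torus has dimension $r-1$, so it is a maximal torus. After composing with a linear map, we may assume that $\phi_0$ normalises the diagonal torus and fixes $(1:\dots:1)$. Then $\phi_0$ is a monomial map.

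Put $D_l=X_l\,\partial/\partial X_l$, so that $\sum D_l=0$ on $\mathbb P^{r-1}$. For $l>1$, the vector field $(X_1/X_l)D_l$ is lower triangular and has nonzero weight under the torus. Its image must be a multiple of some $(X_k/X_{l'})D_{l'}$ with $k\ne l'$. So $\phi_0$ sends $X_1/X_l$ to $X_k/X_{l'}$, and $D_l$ to a multiple of $D_{l'}$. Each of these fields multiplies its monomial by $-1$, so the multiple is one.

Consequently $D_2,\dots,D_r$ go to $r-1$ distinct fields $D_{l'}$, and $D_1$ goes to the remaining one. Thus $\phi_0$ is a permutation of the coordinates.

It follows that $\phi$ is given by a matrix $R\in GL_r(K(y))$. By the Lemma it is a Schlesinger transformation, and Theorem 2 decomposes it. None of the steps changes $p$. Conversely, the exponents of (4.1) are majorised by every integer vector with the same sum. We have obtained:

**Theorem 3.** *Every Bäcklund transformation of a generic Gambier system of order $r$ is composed, in this order, of a reduction, at most one exchange (4.5), at most one homography (4.4), a shear (4.3) and the inverse of a reduction. The exchange exists if and only if $\mathrm{tr}\,N\equiv2\pmod r$. The system is birationally equivalent over $K$ to a Gambier system with exponents $\tilde N$ if and only if $\mathrm{tr}\,\tilde N\equiv\mathrm{tr}\,N\pmod r$.*

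The exchange is not a product of the other transformations, since these preserve $K(y)$. For the Gambier equation the invariant is the parity of $n$. As genericity survives quadratures, the particular solution in the $\Delta n=1$ transformation of [2] cannot be replaced by quadratures, even if $\tilde y$ is allowed to depend on $x$.

As an application, let us write the exchange for small even $n$. We start from the decoupled equations $y'=-y^2+c$ and $z'=-z^2+c-a$, which it simply interchanges. The variable $x=1/(z-y)$ satisfies $x'=ax^2+2xy+1$, and the exchange becomes $\tilde y=y+1/x$, $\tilde x=-x$. One more step, $w=y+b+ax/3$ with $b=a'/(4a)$, leads to the $n=-4$ equation

$$y'=-y^2+c,\qquad w'=3w^2-4wy-2bw+c+b'-b^2+\frac a3. \tag{4.6}$$

Here the exchange is the involution

$$\tilde y=y+\delta,\qquad \tilde w=w+\delta,\qquad \delta=\frac{a}{3(w-y-b)},\qquad (\tilde c,\tilde a)=(c-a,\,-a). \tag{4.7}$$

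It can be checked directly from $\delta'=-\delta^2-2y\delta-a$.

## 5. The Gambier mapping of arbitrary order

In the discrete case the coefficients belong to a field of functions of $n$ on which the shift is an automorphism. We write $\overline f=f(n+1)$ and $\underline f=f(n-1)$. As noted in [2], the homographic mapping for $y$ can be brought to $\overline y=y$, and we use this form. We consider

$$\overline X=LX,\qquad L=yB+A,\qquad \det L=\det B\prod_{k=1}^r(y-\eta_k),\qquad \eta_k=\eta(n+m_k). \tag{5.1}$$

Here $B$ is invertible, the $m_k$ are integers, and the shifts of $\eta$ are pairwise distinct. For $r=2$ this contains the mappings of [2], the integer which counts the confinement steps being $|m_1-m_2|$.

The solution $y=\eta(n_0)$ meets a singular matrix at the steps $n_0-m_k$. Let $\Pi$ be the product of the matrices $L$ over an interval containing all these steps. The singularity is *confined* when the projective map $\Pi$ has an invertible limit as $y\to\eta(n_0)$. Since $\det\Pi$ has a zero of order exactly $r$ there, this happens precisely when $\Pi$ vanishes at $y=\eta(n_0)$.

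In that case $\Pi^{-1}$ has a simple pole, so the inverse of any partial product has at most a simple pole. Applied to $L$ itself, this shows that $B^{-1}A$ is diagonalisable. A change of basis then gives

$$L=B\,\mathrm{diag}(y-\eta_k). \tag{5.2}$$

Let $v^T$ be the $j$-th row of $\underline B^{-1}$. The $(j,i)$ entry of $(L\underline L)^{-1}B$ is $v_i/\big((y-\underline\eta_j)(y-\eta_i)\big)$. If $m_j-m_i=1$ the two factors coincide, and confinement requires $v_i=0$. This is the analogue of (2.3).

For $i\ne j$ and $v_i\ne0$ we put $\alpha=(\underline\eta_j-\eta_i)/v_i$ and $\tilde X=RX$, where

$$R=1+\frac{\alpha\,e_iv^T}{y-\underline\eta_j},\qquad R^{-1}=1-\frac{\alpha\,e_iv^T}{y-\eta_i},\qquad \det R=\frac{y-\eta_i}{y-\underline\eta_j}. \tag{5.3}$$

From $Le_i=(y-\eta_i)Be_i$ and $\overline v^TL=(y-\eta_j)e_j^T$ we find

$$\tilde L=\overline RLR^{-1}=L+\overline\alpha\,e_ie_j^T-\alpha\,Be_iv^T. \tag{5.4}$$

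This is again linear in $y$, and its determinant shows that $\tilde m_i=m_i+1$ and $\tilde m_j=m_j-1$. Confinement is unaffected, because $R$ is regular and invertible at $y=\eta(n_0)$ at both ends of a long enough interval. For $r=2$ the number of steps changes by two.

A single $m_i$ can be shifted with the help of a particular solution. In (5.3) we replace $\underline\eta_j$ by a constant $y_0$, and take for $v$ a solution of $\overline v^TL(y_0)=v^T$ with $v_i\ne0$. Then $LR^{-1}$ is linear in $y$ as before, and $\overline v^TLR^{-1}$ vanishes at $y_0$. So $\tilde L$ is linear in $y$, and only $m_i$ is raised.

The reduction now proceeds as in section 3. If a confining mapping has $(B^{-1})_{ji}\ne0$ for a pair with $m_j>m_i$, then $m_j-m_i\ge2$ and (5.3) lowers $\sum m_k^2$. We return to the form (5.2) and repeat. In the end $B$ is *triangular*, in the sense that it preserves each of the spaces $\mathcal V_m$ spanned by the $e_k$ with $m_k\le m$.

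Conversely, let $B$ be triangular. At the step $n_0-m$ the matrix $L(\eta(n_0))$ sends $\mathcal V_m$ into $\mathcal V_{m-1}$, so $\Pi$ vanishes at $y=\eta(n_0)$. We have thus:

**Theorem 4.** *The mapping (5.1) has confined singularities if and only if a finite sequence of transformations (5.3) and changes of basis brings it to the form (5.2) with $B$ triangular.*

## 6. Conclusion

We have shown that the Schlesinger transformations of [2] are the lowest case of a construction valid at every order, for differential equations and for mappings alike. In both settings they decide integrability: the systems with the Painlevé property, or with confined singularities, are exactly those which they bring to triangular form.

In the continuous case we have also described all the transformations. For any system with the Painlevé property, the exponents that Schlesinger transformations can reach are given by majorisation. For generic systems the list of birational transformations is complete once the homography and the exchange are added, and $\mathrm{tr}\,N$ modulo $r$ is the only restriction on the exponents. We have not classified the Bäcklund transformations of non-generic systems, nor proved discrete analogues of Theorems 2 and 3.
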